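\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\title{The Borel Hierarchy Is Strict in Every Ideal Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\NS}{\mathsf{NS}}
\newcommand{\bd}{\mathsf{bd}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\Pii}{\boldsymbol{\Pi}}
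\newcommand{\Del}{\boldsymbol{\Delta}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\begin{abstract}
We prove that the Borel hierarchy does not collapse in any ideal topology. In particular, for every regular uncountable $\kappa$, the Borel sets of the nonstationary (or Edinburgh) topology on $2^\kappa$ form a strict hierarchy of length~$\kappa^+$. This answers a question of Holy, Koelbing, Schlicht and Wohofsky, which had been settled only for ideals that are not tall. The theorem needs no assumption on cardinal arithmetic, and it applies to ideals on arbitrary sets, including $\omega$.

For tall ideals on uncountable $\kappa$, we also find a single map that transfers level $\alpha$ of the Borel hierarchy of the higher Cantor space exactly to level $1+\alpha$ of the ideal topology. Answering a second question of the same authors, we construct Edinburgh nowhere dense sets that are not meager in the bounded topology.
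\end{abstract}

\maketitle

\section{Introduction}

Fix an infinite regular cardinal $\kappa$. All ideals in this paper are proper and contain all finite sets, and $\II$ always denotes a ${<}\kappa$-complete ideal on some set $\Omega$. We write $\II^+$ for the family of positive sets and $\II^*$ for the dual filter, and we do not distinguish between subsets of $\Omega$ and elements of $2^\Omega$. In the main case, $\Omega=\kappa$ is uncountable, and the main examples are the ideal $\bd_\kappa$ of bounded sets and the ideal $\NS_\kappa$ of nonstationary sets. An ideal on $\kappa$ is \emph{tall} if it contains an unbounded subset of each unbounded set. We work in $\mathsf{ZFC}$.

\begin{definition}
In the \emph{$\II$-topology} on $2^\Omega$, a neighbourhood basis at $x$ is given by the sets $\{z\mid x\sd z\subseteq A\}$ for $A\in\II^*$. Topological notions with the prefix $\II$ refer to this topology.
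\end{definition}

For $\Omega=\kappa$ uncountable, the descriptive set theory of these \emph{ideal topologies} was initiated by Holy, Koelbing, Schlicht and Wohofsky \cite{HKSW}. The ideal $\bd_\kappa$ gives the \emph{bounded topology} of the higher Cantor space, with basic open sets $[s]=\{x\mid s\subseteq x\}$ for $s\in 2^{<\kappa}$. The ideal $\NS_\kappa$ gives the \emph{nonstationary} or \emph{Edinburgh topology}, which is also the topology of $\kappa$-Silver forcing.

Our constructions will only ever add elements to a set. For $x,A\subseteq\Omega$, we therefore let
\[[x,A]=\{z\mid x\subseteq z\subseteq x\cup A\}.\]
The following facts are immediate from the definitions, and we use them freely.

\begin{observation}\label{obs:basic}\
\begin{enumerate}
\item An intersection of fewer than $\kappa$ many $\II$-open sets is $\II$-open.
\item If $U$ is $\II$-open, $x\in U$ and $A\in\II^*$, then $[x,A']\subseteq U$ for some $A'\subseteq A$ in~$\II^*$.
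\item If $x'\in[x,A]$ and $A'\subseteq A$, then $[x',A']\subseteq[x,A]$.
\item Singletons are $\II$-closed and not $\II$-open.
\end{enumerate}
\end{observation}

An $\II$-open set need not be $F_\kappa$, that is, a union of $\kappa$ many closed sets \cite[Section 3.3]{HKSW}. We thus follow Selivanov \cite{Sel} in building the second Borel level from \emph{locally closed} sets, that is, from differences of two open sets.

\begin{definition}\label{def:borel}
Let $X$ be a topological space. The class $\Sig^0_1(X)$ consists of the open sets, and $\Sig^0_2(X)$ of the unions of $\kappa$ many locally closed sets. For $2<\alpha<\kappa^+$, the class $\Sig^0_\alpha(X)$ consists of the unions of $\kappa$ many sets from $\bigcup_{1\le\beta<\alpha}\Pii^0_\beta(X)$. Here $\Pii^0_\beta(X)$ is the class of complements of sets in $\Sig^0_\beta(X)$, and we let $\Del^0_\beta(X)=\Sig^0_\beta(X)\cap\Pii^0_\beta(X)$. If $X$ is $2^\Omega$ with the $\II$-topology, we write $\Sig^0_\alpha(\II)$, and so on.
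\end{definition}

Since locally closed sets are $\Del^0_2$, we have $\Sig^0_\beta\cup\Pii^0_\beta\subseteq\Del^0_\alpha$ whenever $\beta<\alpha$. The union of all these classes is the family of \emph{Borel} sets, the closure of the open sets under complements and $\kappa$-unions. In the bounded topology, an open set $U$ is the union of the clopen sets $\{x\mid [x\restr\gamma]\subseteq U\}$ for $\gamma<\kappa$, so the $\Sig^0_\alpha(\bd_\kappa)$ are the usual classes.

The examples of $\II$-Borel sets in \cite{HKSW} all lie on the lowest levels, and Question~1 of that paper asks whether the $\II$-Borel sets form a strict hierarchy of length $\kappa^+$, at least for $\II=\NS_\kappa$. For the bounded topology, this was proved without cardinal arithmetic assumptions by Andretta and Motto Ros \cite[Proposition 4.19]{AM}. Moreno and Pitton \cite{MP} obtained a positive answer for all ideals that are not tall. This leaves out $\NS_\kappa$, and indeed all normal ideals and all maximal ideals.

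There are two standard ways to show that a Borel hierarchy does not collapse (see \cite[Section 4]{ACMP}), and tall ideals obstruct both. One is to diagonalize against a universal set. But as soon as $\II$ contains an unbounded set, there are $2^{2^\kappa}$ many $\II$-open sets \cite[Observation 1.2]{HKSW}, too many to be parametrized by points. The other is to find a copy of the higher Cantor space. But by \cite{MP}, a homeomorphic copy exists exactly when $\II$ is not tall. We will show that the diagonal of a universal set has a substitute in every ideal topology, although the universal set itself may not exist.

\section{An overview}

In Section \ref{sec:diagonal}, we define \emph{diagonal sequences} and show that they separate all Borel classes. We then obtain them from a combinatorial structure that we call a \emph{register system}. In Section \ref{sec:existence}, we construct a suitable register system for every ideal. This is easy if there are $\kappa$ disjoint positive sets, so a reader interested only in the Edinburgh topology may stop after Example \ref{ex:edinburgh}. Saturated ideals on uncountable cardinals require a coding by stationary reflection, and maximal ideals on $\omega$ require a third argument. Section \ref{sec:length} puts the pieces together.

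\medskip

\textbf{Theorem} (see Theorems \ref{thm:main} and \ref{thm:classical}).
For every ${<}\kappa$-complete ideal $\II$ on any set, $\Sig^0_\alpha(\II)\ne\Pii^0_\alpha(\II)$ whenever $1\le\alpha<\kappa^+$. If $\Omega=\kappa$ is uncountable, then even $\Sig^0_\alpha(\bd_\kappa)\not\subseteq\Pii^0_\alpha(\II)$.

\medskip

The second statement makes the answer to \cite[Question 1]{HKSW} independent of our convention for the second level. It can fail for $\kappa=\omega$ (Proposition \ref{prop:selective}). In Section \ref{sec:transfer}, we compare the two hierarchies set by set.

\medskip

\textbf{Theorem} (see Theorem \ref{thm:transfer}).
If $\II$ is a tall ideal on $\kappa>\omega$, then there is a surjection $\Phi\colon 2^\kappa\to 2^\kappa$ such that for all $X\subseteq 2^\kappa$ and $1\le\alpha<\kappa^+$,
\[X\in\Sig^0_\alpha(\bd_\kappa)\iff\Phi^{-1}[X]\in\Sig^0_{1+\alpha}(\II).\]

\medskip

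If $\kappa^{<\kappa}=\kappa$, the same map provides a strict projective hierarchy above the $\II$-Borel sets (Corollary \ref{cor:projective}). The short Section \ref{sec:meager} is independent of the rest. It answers \cite[Question 9]{HKSW} by showing that for every ideal $\II\ne\bd_\kappa$ on $\kappa>\omega$, some $\II$-nowhere dense set is not meager in the bounded topology.

\section{Diagonalization without universal sets}\label{sec:diagonal}

\subsection{Diagonal sequences}

Fix a bijection $\pi\colon\kappa\times\kappa\to\kappa$. We use the classical description of Borel classes by Boolean operations. Given $W\subseteq 2^\kappa$ and a sequence $\vec E=\langle E_i\mid i<\kappa\rangle$ of subsets of a space $X$, let
\[W(\vec E)=\{x\in X\mid\{i<\kappa\mid x\in E_i\}\in W\}.\]
This operation commutes with preimages under arbitrary functions. For a class $\Gamma$ of subsets of $X$, let $W(\Gamma)$ be the class of all $W(\vec E)$ with every $E_i$ in $\Gamma$.

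\begin{lemma}\label{lem:operations}
For $1\le\alpha<\kappa^+$, there is $W_\alpha\subseteq 2^\kappa$ such that
\begin{enumerate}
\item $W_\alpha(\Sig^0_2(X))=\Sig^0_{1+\alpha}(X)$ for every space $X$, and
\item $W_\alpha(\Sig^0_1(\bd_\kappa))=\Sig^0_\alpha(\bd_\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_1=\{w\mid 0\in w\}$. For $\alpha>1$, let $\langle\beta_j\mid j<\kappa\rangle$ list the ordinals in $[1,\alpha)$, each of them $\kappa$ times, and let
\[W_\alpha=\{w\mid\exists j<\kappa\ \{i\mid\pi(j,i)\in w\}\notin W_{\beta_j}\}.\]
Then $W_\alpha(\Gamma)$ consists exactly of the sets $\bigcup_{j<\kappa}(X\setminus X_j)$ with $X_j\in W_{\beta_j}(\Gamma)$. Both statements follow by induction, using empty terms to pad unions. For (1), note that $\{1+\beta\mid 1\le\beta<\alpha\}=[2,1+\alpha)$ and $\Pii^0_1\subseteq\Pii^0_2$. For (2), note that $\Sig^0_2(\bd_\kappa)$ is the class of $F_\kappa$ sets.
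\end{proof}

\begin{definition}
A sequence $\vec D=\langle D_i\mid i<\kappa\rangle$ of sets in $\Gamma$ is \emph{diagonal for $\Gamma$} if for every sequence $\langle E_i\mid i<\kappa\rangle$ of sets in $\Gamma$, there is a point $x$ such that
\[x\in D_i\iff x\in E_i\qquad\text{for all }i<\kappa.\]
\end{definition}

\begin{observation}\label{obs:diagonal}
If $\vec D$ is diagonal for $\Gamma$ and $W\subseteq 2^\kappa$, then $W(\vec D)$ is in $W(\Gamma)$, and its complement is not.
\end{observation}

\begin{proof}
Given $\vec E$ from $\Gamma$, a point as in the definition lies in $W(\vec D)$ if and only if it lies in $W(\vec E)$. So these two sets are not complementary.
\end{proof}

Our task is thus to find a diagonal sequence for $\Sig^0_2(\II)$.

\subsection{Registers, and a game}

We want each point to carry $\kappa$ many registers, each of which stores a bit as the parity of an order type. To move a point into a given open set, we may have to write a lot of unwanted data into its registers. This does no harm to a register that we have not yet used, as long as it does not overflow, since one more entry will correct its parity.

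\begin{definition}
A \emph{register system} for $\II$ consists of a set $Y\subseteq 2^\Omega$ with $\emptyset\in Y$, and of functions $L_k$ for $k<\kappa$ that assign a set of ordinals $L_k(x)$ to each $x\subseteq\Omega$, such that:
\begin{enumerate}[label=(R\arabic*)]
\item The set $\{x\mid\xi\in L_k(x)\}$ is $\II$-open for all $k<\kappa$ and all ordinals $\xi$.
\item If $x\in Y$, then $|L_k(x)|<\kappa$ for all $k<\kappa$.
\item If $x\in Y$, $A\in\II^*$ and $k<\kappa$, then there is $x'\in Y\cap[x,A]$ such that $L_j(x')=L_j(x)$ for all $j<k$, and $\otp L_k(x')=\otp L_k(x)+1$.
\end{enumerate}
For such a system, we let
\[B_k=\{x\subseteq\Omega\mid\otp L_k(x)\text{ is an odd ordinal below }\kappa\}.\]
\end{definition}

\begin{observation}\label{obs:bits}
Each $B_k$ is in $\Sig^0_2(\II)$. If $\Omega=\kappa$ and the sets in \textup{(R1)} are open in the bounded topology, then $B_k\in\Sig^0_2(\bd_\kappa)$.
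\end{observation}

\begin{proof}
For $\xi<\kappa$, the set $O_\xi=\{x\mid\otp L_k(x)\ge\xi\}$ is a union of intersections of $|\xi|$ many sets from (R1), and so it is open. The set $B_k$ is the union of the $O_\xi\setminus O_{\xi+1}$ for odd $\xi<\kappa$.
\end{proof}

We also need the registers to behave well at limits, and we express this by a game in which they are frozen one after the other.

\begin{definition}
The \emph{game} of a register system has two players, Guard and Writer, and $\kappa$ rounds. It starts from the position $x_0=\emptyset$. In round $i$, from the position $x_i\in Y$, Guard plays some $A_i\in\II^*$, and Writer answers with some $x_{i+1}\in Y\cap[x_i,A_i]$ such that $L_k(x_{i+1})=L_k(x_i)$ for all $k<i$. At a limit ordinal $\lambda\le\kappa$, the position is $x_\lambda=\bigcup_{i<\lambda}x_i$, and the game ends with a win for Writer unless
\begin{equation}\label{eq:limit}
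x_\lambda\in Y\quad\text{and}\quad L_k(x_\lambda)=L_k(x_{k+1})\text{ for all }k<\lambda.
\end{equation}
Guard wins if \eqref{eq:limit} holds for all limit ordinals $\lambda\le\kappa$. The system is \emph{stable} if Writer has no winning strategy, and \emph{strongly stable} if Guard has a winning strategy.
\end{definition}

As long as \eqref{eq:limit} has not failed, we have $L_k(x_i)=L_k(x_{k+1})$ for all $k<i$.

The next lemma is the central step. Its proof alternates between deciding a set and coding a bit, a pattern familiar from Friedberg's jump inversion theorem \cite{Fri}.

\begin{lemma}\label{lem:main}
Fix a register system for $\II$, and let $\langle Q_k\mid k<\kappa\rangle$ be a sequence of sets that are locally closed in the $\II$-topology.
\begin{enumerate}
\item If the system is stable, then there is $x\in Y$ such that $x\in B_k\iff x\in Q_k$ for all $k<\kappa$.
\item If it is strongly stable, then there is $\sigma\colon 2^\kappa\to Y$ such that for all $r\in 2^\kappa$ and $k<\kappa$, we have $\sigma(r)\in B_k\iff r(k)=1$, and whether $\sigma(r)\in Q_k$ depends only on $r\restr k$.
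\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q_i=U_i\setminus V_i$ with $U_i$ and $V_i$ both $\II$-open. We describe a way for Writer to play. In round $i$, she will privately choose $x_i'\in Y$, $A_i'\in\II^*$ and a prediction $v_i\in 2$. All her choices are made according to a fixed wellorder.

Suppose that Guard has played $A_i$ from the position $x_i$. Let $A=A_i\cap\bigcap_{j<i}A_j'$, which is in $\II^*$, and let
\[Y_i=\{z\in Y\mid L_k(z)=L_k(x_i)\text{ for all }k<i\}.\]
First, Writer picks $x_i'\in Y_i\cap[x_i,A]$, $A_i'\subseteq A$ in $\II^*$ and $v_i\in 2$ such that
\begin{equation}\label{eq:decide}
z\in Q_i\iff v_i=1\qquad\text{for all }z\in Y_i\cap[x_i',A_i'].
\end{equation}
This is possible:
\begin{itemize}
\item If $Y_i\cap[x_i,A]$ meets $V_i$, take $x_i'$ in the intersection, take $A_i'$ with $[x_i',A_i']\subseteq V_i$, and let $v_i=0$.
\item If it misses $V_i$ but meets $U_i$, take $x_i'$ in the intersection, take $A_i'$ with $[x_i',A_i']\subseteq U_i$, and let $v_i=1$. This works because $[x_i',A_i']\subseteq[x_i,A]$.
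\item If it misses both, let $x_i'=x_i$, $A_i'=A$ and $v_i=0$.
\end{itemize}
Next, given a bit $e_i\in 2$ that we specify below, she plays some $x_{i+1}\in Y_i\cap[x_i',A_i']$ such that $x_{i+1}\in B_i\iff e_i=1$. By (R2), either $x_i'$ itself or the set obtained by applying (R3) to $x_i'$, $A_i'$ and $i$ will do. This is a legal move.

Suppose that Guard wins a run in which Writer plays like this, let $x=x_\kappa$, and fix $i<\kappa$. All elements that are added after round $i$ come from $A_i'$, so $x\in[x_i',A_i']$. Since Guard wins, $x\in Y_i$ and $L_i(x)=L_i(x_{i+1})$. Using \eqref{eq:decide}, we conclude that
\begin{equation}\label{eq:outcome}
x\in Q_i\iff v_i=1,\qquad\text{and}\qquad x\in B_i\iff e_i=1.
\end{equation}

For (1), let $e_i=v_i$ in every round. This defines a strategy for Writer. By stability, Guard wins some run against it, and \eqref{eq:outcome} shows that the outcome is as required.

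For (2), fix a winning strategy for Guard. Let $\sigma(r)$ be the outcome of the run in which he follows it, and Writer uses $e_i=r(i)$. The prediction $v_k$ is made before $e_k$ is used, so it depends only on $r\restr k$. Now apply \eqref{eq:outcome}.
\end{proof}

\begin{proposition}\label{prop:diagonal}
Given a stable register system for $\II$, the sets $D_i=\bigcup_{j<\kappa}B_{\pi(i,j)}$ for $i<\kappa$ form a diagonal sequence for $\Sig^0_2(\II)$.
\end{proposition}

\begin{proof}
They are in $\Sig^0_2(\II)$ by Observation \ref{obs:bits}. Given sets $E_i\in\Sig^0_2(\II)$, write $E_i=\bigcup_{j<\kappa}Q_{\pi(i,j)}$ with each $Q_k$ locally closed, and apply Lemma \ref{lem:main}(1).
\end{proof}

\section{On the existence of register systems}\label{sec:existence}

We first consider ${<}\theta$-complete ideals on a regular cardinal $\theta\ge\kappa$. Such ideals contain all bounded subsets of $\theta$. We call a register system on $\theta$ \emph{local} if each $L_k(x)$ is a subset of $\theta$, and whether $\alpha\in L_k(x)$ depends only on $x\cap(\alpha+1)$. Note that this condition implies (R1).

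\subsection{Ideals with many disjoint positive sets}

\begin{proposition}\label{prop:split}
Let $\II$ be a ${<}\theta$-complete ideal on $\theta$, and suppose that there are pairwise disjoint sets $S_k\in\II^+$ for $k<\kappa$. Then $\II$ has a strongly stable local register system.
\end{proposition}

\begin{proof}
Let $L_k(x)=x\cap S_k$, and let $Y$ be the set of all $x$ such that $|L_k(x)|<\kappa$ for every $k<\kappa$. For (R3), note that $x\cap S_k$ is bounded in $\theta$ while $A\cap S_k$ is not, and add a large element of the latter set to $x$.

Guard wins however he plays. Indeed, at a limit $\lambda\le\kappa$, the set $L_k(x_\lambda)$ is the increasing union of the $L_k(x_i)$ for $i<\lambda$. If $k<\lambda$, this union equals $L_k(x_{k+1})$. If $\lambda\le k<\kappa$, it has size less than $\kappa$, since $\kappa$ is regular. So \eqref{eq:limit} holds.
\end{proof}

\begin{example}\label{ex:edinburgh}
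Let $\kappa$ be uncountable, and use Solovay's splitting theorem \cite{Sol} to pick pairwise disjoint stationary sets $S_{i,j}\subseteq\kappa$ for $i,j<\kappa$. By Propositions \ref{prop:diagonal} and \ref{prop:split}, the sets
\[D_i=\{x\subseteq\kappa\mid\otp(x\cap S_{i,j})\text{ is odd for some }j<\kappa\}\]
form a diagonal sequence for $\Sig^0_2(\NS_\kappa)$. Thus, for $1\le\alpha<\kappa^+$, the set $W_\alpha(\vec D)$ is in $\Sig^0_{1+\alpha}(\bd_\kappa)$, but not in $\Pii^0_{1+\alpha}(\NS_\kappa)$.
\end{example}

\subsection{Saturated ideals}\label{sec:saturated}

In this subsection, $\theta$ is uncountable, and $\II$ is a ${<}\theta$-complete ideal on $\theta$ that is \emph{$\theta$-saturated}: there are no $\theta$ pairwise disjoint positive sets. By completeness, this is equivalent to $\mathcal P(\theta)/\II$ having the $\theta$-chain condition. For example, $\II$ could be the dual of a measure on a measurable cardinal.

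We can no longer reserve a positive set for each register. Instead, the register to which an element of $x$ belongs will be coded by a stationary set of smaller elements of $x$. We need the following form of Solovay's results on saturated ideals \cite{Sol}, and recall its derivation from the standard theory in \cite[Chapter 22]{Jech}.

\begin{fact}\label{fact:solovay}
There are $S\in\II^+$ and $h\colon S\to\theta$ such that:
\begin{enumerate}
\item For all $\alpha\in S$, $h(\alpha)$ is a regular uncountable cardinal, and $h(\alpha)\le\alpha$.
\item If $T\subseteq\theta$ is stationary, then
\[\{\alpha\in S\mid T\cap h(\alpha)\text{ is not stationary in }h(\alpha)\}\in\II.\]
\end{enumerate}
\end{fact}

\begin{proof}
Since $\II$ is saturated, it is precipitous, so forcing with $\mathcal P(\theta)/\II$ gives a generic ultrapower $j\colon V\to M$ with $M$ transitive and with critical point $\theta$. Pick a condition $S$ and a function $h$ on $S$ such that $S$ forces $[h]=\theta$. By the $\theta$-chain condition, $\theta$ stays regular and each stationary $T\subseteq\theta$ stays stationary in the extension, and hence in $M$, where $T=j(T)\cap\theta$. Also, $\theta\le[\id]$. By \L o\'s's theorem, (2) holds, and (1) holds after removing a set in $\II$ from $S$.
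\end{proof}

Fix such $S$ and $h$. For a club $C\subseteq\theta$, let
\[\widehat C=h^{-1}[C]\cup(\theta\setminus S).\]
Applying (2) to $C$ and using that $C$ is closed, we see that $\widehat C\in\II^*$.

\begin{lemma}\label{lem:colouring}
For each regular uncountable $\delta$, the stationary subsets of $\delta$ can be coloured by ordinals below $\delta$ so that sets with nonstationary symmetric difference get the same colour, and every stationary set has stationary subsets of all colours.
\end{lemma}

\begin{proof}
We colour the nonzero elements of $\mathcal P(\delta)/\NS_\delta$. For such an element $b$, let $\mu(b)$ be the number of nonzero elements below $b$. By Solovay's splitting theorem, $\mu(b)\ge\delta$. The elements below which $\mu$ is constant are dense, so we can fix a maximal antichain of them. For each $b$ in this antichain, list the pairs $(b',k)$ with $0<b'\le b$ and $k<\delta$ in order type $\mu(b)$. For each pair in turn, pick a nonzero element below $b'$ that has not been picked before, and give it colour $k$. Give colour $0$ to all remaining elements.
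\end{proof}

Fix such colourings for all regular uncountable $\delta<\theta$. For $x\subseteq\theta$ and $\delta<\theta$, let $t(x,\delta)=h[x\cap S\cap\delta]$, which is a subset of $\delta$. Define
\begin{align*}
L_k(x)&=\{\alpha\in x\cap S\mid t(x,h(\alpha))\text{ is stationary in }h(\alpha)\text{ and has colour }k\},\\
Y&=\{x\subseteq S\mid h[x]\in\NS_\theta\text{, and }|L_k(x)|<\kappa\text{ for all }k<\kappa\}.
\end{align*}
The point of this coding is that changes inside a club do not affect what is coded outside of it.

\begin{lemma}\label{lem:invariance}
If $C\subseteq\theta$ is a club and $x\sd z\subseteq\widehat C$, then $L_k(x)\setminus\widehat C=L_k(z)\setminus\widehat C$ for all $k<\kappa$. In particular, if $x\subseteq S$, $h[x]\cap C=\emptyset$ and $z\in[x,\widehat C]$, then $L_k(z)\cap x=L_k(x)$.
\end{lemma}

\begin{proof}
Let $\alpha\notin\widehat C$, so that $\alpha\in S$ and $\delta=h(\alpha)\notin C$. Then $\alpha\in x\iff\alpha\in z$, and $t(x,\delta)\sd t(z,\delta)$ is contained in $C\cap\delta$, which is bounded in $\delta$. This proves the first statement. For the second, note that $x=z\setminus\widehat C$.
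\end{proof}

\begin{proposition}\label{prop:saturated}
The set $Y$ and the functions $L_k$ form a strongly stable local register system for $\II$.
\end{proposition}

\begin{proof}
Locality holds since $h(\alpha)\le\alpha$, and (R2) holds by definition.

For (R3), let $x\in Y$, $A\in\II^*$ and $k<\kappa$. Pick a club $C$ disjoint from $h[x]$, whose minimum is above $k$ and above all elements of $L_k(x)$. Let $C'$ be the club of limit points of $C$, let $A'=A\cap h^{-1}[C']$, and let $T=h[A']$. Since $S\setminus A'\in\II$, the set $A'$ meets the $h$-preimage of every club, so $T$ is stationary. Each $\tau\in T$ is a regular uncountable limit point of $C$, and therefore
\begin{equation}\label{eq:thin}
h[x]\cap\tau\text{ is nonstationary in }\tau\qquad\text{for all }\tau\in T.
\end{equation}
Choose $s\colon T\to A'$ with $h(s(\tau))=\tau$ for all $\tau$. The closure points of $s$ form a club, so by Fact \ref{fact:solovay} there is $\alpha\in A'$ such that, with $\delta=h(\alpha)$, we have $s[T\cap\delta]\subseteq\delta$, and $T\cap\delta$ is stationary in $\delta$.

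The set
\[T_0=\{\tau\in T\cap\delta\mid T\cap\tau\text{ is nonstationary in }\tau\}\]
is stationary in $\delta$, by the usual argument: given a club $K\subseteq\delta$, the least $\tau\in T$ that is a limit point of $K$ belongs to $T_0\cap K$, because the limit points of $K$ below $\tau$ form a club in $\tau$ that misses $T$. As $k<\delta$, we can pick a stationary subset $a\subseteq T_0$ of $\delta$ with colour $k$. Let
\[x'=x\cup s[a]\cup\{\alpha\}.\]
Then $x'\in[x,A']$, and $h[x']=h[x]\cup a\cup\{\delta\}$ is nonstationary in $\theta$. We determine the registers of $x'$.
\begin{itemize}
\item By Lemma \ref{lem:invariance}, $L_j(x')\cap x=L_j(x)$ for all $j<\kappa$.
\item If $\tau\in a$, then $t(x',\tau)\subseteq(h[x]\cup T)\cap\tau$ is nonstationary in $\tau$, by \eqref{eq:thin} and since $\tau\in T_0$. So $s(\tau)$ is in no $L_j(x')$.
\item Since $s[a]\subseteq\delta$, we have $a\subseteq t(x',\delta)\subseteq a\cup(h[x]\cap\delta)$. By \eqref{eq:thin} for $\delta\in T$, the set $t(x',\delta)$ has the same colour as $a$. So $\alpha\in L_j(x')$ exactly for $j=k$.
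\end{itemize}
Hence $L_k(x')=L_k(x)\cup\{\alpha\}$, where $\alpha\ge\delta$ is above all elements of $L_k(x)$, and all other registers are unchanged. Thus $x'\in Y$ witnesses (R3).

It remains to give a winning strategy for Guard. In round $i$, he picks a club $C_i\subseteq\bigcap_{j<i}C_j$ that is disjoint from $h[x_i]\cup(i+1)$, and plays $\widehat{C_i}$. Suppose that the run has reached a limit $\lambda\le\kappa$. For $i<j\le\lambda$, we have $x_j\in[x_i,\widehat{C_i}]$, and so $L_k(x_j)\cap x_i=L_k(x_i)$ by Lemma \ref{lem:invariance}. Therefore $L_k(x_\lambda)$ is the increasing union of the $L_k(x_i)$ for $i<\lambda$. As in Proposition \ref{prop:split}, it has size less than $\kappa$, and equals $L_k(x_{k+1})$ if $k<\lambda$.

Finally, each $\beta\in x_\lambda$ lies in $x_{i+1}\setminus x_i$ for some $i<\lambda$, and then $h(\beta)\in C_i$, so that $h(\beta)>i$. Thus $h[x_\lambda]$ is contained in the diagonal union of the nonstationary sets $h[x_{i+1}]$, and is nonstationary. This verifies \eqref{eq:limit}.
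\end{proof}

\subsection{Maximal ideals on $\omega$}

On $\omega$, we replace reflection by a theorem of Balcar and Vojt\'a\v s \cite{BV}: for every nonprincipal ultrafilter on $\omega$, there is an almost disjoint family of infinite sets such that each set in the ultrafilter contains a member of the family. We combine it with a Bernstein-type recursion. As usual, $\subseteq^*$ and $=^*$ denote inclusion and equality modulo finite sets, and $\mathfrak c=2^{\aleph_0}$.

\begin{proposition}\label{prop:omega}
If $\kappa=\omega$, then every maximal ideal $\II$ on $\omega$ has a stable register system.
\end{proposition}

\begin{proof}
Let $\langle P_\xi\mid\xi<\nu\rangle$, where $\nu\le\mathfrak c$, enumerate without repetitions a family as above for the ultrafilter $\II^*$. After shrinking its members, we may assume that they are in $\II$.

A \emph{scheme} is a family $\langle y_s\mid s\in 2^{<\omega}\rangle$ of pairwise disjoint, possibly empty, sets in $\II$. For $b\in 2^\omega$, let $y_{b,n}=\bigcup_{m<n}y_{b\restr m}$ and $y_b=\bigcup_{n<\omega}y_{b,n}$. We say that $b$ \emph{absorbs} a set $a$ in this scheme if $a\subseteq^*y_b$, but $a\not\subseteq^*y_{b,n}$ for all $n$. If $b\ne b'$, then $y_b\cap y_{b'}=y_{b,n}\in\II$ for some $n$. So in a given scheme, at most one $y_b$ is in $\II^*$, and each set is absorbed by at most one $b$.

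Enumerate all schemes as $\langle y^\xi_s\mid s\in 2^{<\omega}\rangle$ for $\xi<\mathfrak c$. At stage $\xi<\mathfrak c$ of a recursion, we make the following choices.
\begin{enumerate}[label=(\alph*)]
\item If $\xi<\nu$, choose infinite sets $a_{\xi,k}\subseteq P_\xi$ for $k<\omega$, no two of them equal modulo finite, such that $a_{\xi,k}\ne^*z_\eta\cap P_\xi$ for all $\eta<\xi$.
\item Choose $b_\xi\in 2^\omega$ such that $z_\xi=y^\xi_{b_\xi}$ is in $\II$, and such that in the $\xi$-th scheme, $b_\xi$ absorbs none of the $a_{\eta,k}$ with $\eta\le\xi$.
\end{enumerate}
Each time, fewer than $\mathfrak c$ out of $\mathfrak c$ possibilities are excluded. Now let
\[L_k(x)=\{\xi<\nu\mid x\cap P_\xi=^*a_{\xi,k}\},\qquad Y=\{x\in\II\mid\text{each }L_k(x)\text{ is finite}\}.\]
Then $\emptyset\in Y$ and (R2) are clear, and (R1) holds since $P_\xi\in\II$. For (R3), note that $A\setminus x\in\II^*$, pick $\xi$ with $P_\xi\subseteq A\setminus x$, and let $x'=x\cup a_{\xi,k}$. By almost disjointness, this adds the new element $\xi$ to the finite set $L_k(x)$, and changes nothing else in any register.

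Fix a strategy for Writer. We define a scheme, together with a tree of partial runs that follow this strategy, such that the run attached to $s\in 2^n$ consists of the rounds $0,\dots,n$. We treat the nodes one at a time, shorter ones first. Given $s\in 2^n$, let $x$ be the final position of the run attached to its predecessor, or $x=\emptyset$ if $n=0$. Continue that run by letting Guard play the complement of
\[\bigcup\{y_t\mid t\text{ was treated before }s\}\ \cup\ \bigcup\{P_\eta\mid\eta\in L_k(x)\text{ for some }k<n\},\]
which is a finite union of sets in $\II$. If Writer answers with $x'$, let $y_s=x'\setminus x$.

The result is the $\xi$-th scheme for some $\xi$. The run along $b_\xi$ has the positions $x_n=y_{b_\xi,n}$ and $x_\omega=z_\xi\in\II$. So Guard wins it, provided that $L_k(x_\omega)=L_k(x_{k+1})$ for all $k$.

If $\eta\in L_k(x_{k+1})$, then Guard's moves avoid $P_\eta$ from round $k+1$ on, and so $\eta\in L_k(x_\omega)$. Conversely, let $\eta\in L_k(x_\omega)$, that is, $z_\xi\cap P_\eta=^*a_{\eta,k}$. By (a), $\eta\le\xi$. By (b), $a_{\eta,k}\subseteq^*x_n$ for some $n>k$. Since $x_n\subseteq z_\xi$, we get $x_n\cap P_\eta=^*a_{\eta,k}$, and so $\eta\in L_k(x_n)=L_k(x_{k+1})$. Hence the strategy is not winning.
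\end{proof}

\subsection{Arbitrary ideals}

\begin{lemma}\label{lem:pullback}
Let $S\in\II^+$, let $g\colon S\to\theta$ be a function with all fibres in $\II$, and let $\JJ=\{N\subseteq\theta\mid g^{-1}[N]\in\II\}$. If $\JJ$ has a stable register system, then so does $\II$.
\end{lemma}

\begin{proof}
Given a stable system $Y$, $\langle L_k\mid k<\kappa\rangle$ for $\JJ$, let
\[Y'=\{x\subseteq S\mid g[x]\in Y\},\qquad L_k'(x)=L_k(g[x\cap S]).\]
For $H\in\JJ^*$, the set $H'=g^{-1}[H]\cup(\Omega\setminus S)$ is in $\II^*$, and $x\sd z\subseteq H'$ implies $g[x\cap S]\sd g[z\cap S]\subseteq H$. So $x\mapsto g[x\cap S]$ is continuous, which gives (R1), and (R2) is clear. If $x\in Y'$ and $A\in\II^*$, then $g[A\cap S]\in\JJ^*$. If $y$ witnesses (R3) for $g[x]$, $g[A\cap S]$ and $k$, then $x'=x\cup(A\cap g^{-1}[y])$ satisfies $g[x']=y$, and so it witnesses (R3) for $x$, $A$ and $k$.

A strategy for Writer in the new game yields one in the old game: when Guard plays $H$, she feeds $H'$ to her strategy, and plays the $g$-image of its answer. Images commute with unions, so \eqref{eq:limit} holds in one run exactly if it holds in the other. Hence Writer has no winning strategy in the new game.
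\end{proof}

\begin{theorem}\label{thm:existence}
Every ${<}\kappa$-complete ideal $\II$ has a stable register system. If $\Omega=\kappa$ is uncountable, then it has one that is strongly stable and local.
\end{theorem}

\begin{proof}
The second statement follows from Propositions \ref{prop:split} and \ref{prop:saturated} with $\theta=\kappa$.

In general, let $\theta$ be the least size of a subfamily of $\II$ whose union is not in $\II$. Then $\theta\ge\kappa$ is regular, and some $S\in\II^+$ is a disjoint union of $\theta$ sets in $\II$. By Lemma \ref{lem:pullback}, we may thus assume that $\II$ is a ${<}\theta$-complete ideal on $\theta$. If there are $\theta$ pairwise disjoint positive sets, use Proposition \ref{prop:split}. If there are not and $\theta>\omega$, use Proposition \ref{prop:saturated}. In the remaining case, $\theta=\kappa=\omega$, and $\mathcal P(\omega)/\II$ has an atom, represented by an infinite set $S'$. A bijection $g\colon S'\to\omega$ induces a maximal ideal $\JJ$ as in Lemma \ref{lem:pullback}, and we use that lemma together with Proposition \ref{prop:omega}.
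\end{proof}

\section{On the length of the ideal Borel hierarchies}\label{sec:length}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\kappa$ be an infinite regular cardinal, and let $\II$ be a ${<}\kappa$-complete ideal on any set. Then $\Sig^0_2(\II)$ has a diagonal sequence, so no class of the form $W(\Sig^0_2(\II))$ is closed under complements. For $1\le\alpha<\kappa^+$, we have $\Sig^0_\alpha(\II)\ne\Pii^0_\alpha(\II)$, and hence
\[\Del^0_\alpha(\II)\subsetneq\Sig^0_\alpha(\II)\subsetneq\Del^0_{\alpha+1}(\II).\]
\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{thm:existence}, Proposition \ref{prop:diagonal} and Observation \ref{obs:diagonal}. By Lemma \ref{lem:operations}, it applies to $\Sig^0_\alpha(\II)$ for every $\alpha\ge 2$. For $\alpha=1$, the set $2^\Omega\setminus\{\emptyset\}$ is $\II$-open and not $\II$-closed. A set in $\Sig^0_\alpha(\II)\setminus\Pii^0_\alpha(\II)$ and its complement witness that the two inclusions are strict.
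\end{proof}

For $\kappa=\omega$, the completeness assumption is vacuous. So the ordinary Borel hierarchy, formed with countable unions, has length $\omega_1$ in every ideal topology. The theorem also extends to other products, among them the ideal topologies on $\kappa^\kappa$ studied in \cite{MP}.

\begin{corollary}
For $s\in\Omega$, let $X_s$ be a $T_1$ space with at least two points. Give $X=\prod_{s\in\Omega}X_s$ the topology generated by the open boxes $\prod_sU_s$ with $\{s\mid U_s\ne X_s\}\in\II$. Then $\Sig^0_\alpha(X)\ne\Pii^0_\alpha(X)$ for $1\le\alpha<\kappa^+$.
\end{corollary}

\begin{proof}
The space $X$ contains a copy of $2^\Omega$ with the $\II$-topology, and the classes $\Sig^0_\alpha$ and $\Pii^0_\alpha$ of a subspace consist of the traces of the corresponding sets in $X$.
\end{proof}

Passing to an ideal topology can make classical sets simpler. For instance, the set of unbounded subsets of $\kappa$ becomes open if $\II$ is tall \cite[Section 3.3]{HKSW}. On uncountable cardinals, however, every level contains sets whose complexity does not drop at all.

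\begin{theorem}\label{thm:classical}
If $\Omega=\kappa$ is uncountable and $1\le\alpha<\kappa^+$, then some set in $\Sig^0_\alpha(\bd_\kappa)$ is not in $\Pii^0_\alpha(\II)$.
\end{theorem}

\begin{proof}
For $\alpha=1$, take $2^\kappa\setminus\{\emptyset\}$. Otherwise, write $\alpha=1+\beta$ with $\beta\ge1$. Let $\vec D$ be the diagonal sequence obtained from a stable local register system. By Observation \ref{obs:bits}, each $D_i$ is in $\Sig^0_2(\bd_\kappa)$. So $W_\beta(\vec D)$ is as required, by Lemma \ref{lem:operations} and Observation \ref{obs:diagonal}.
\end{proof}

Suppose that we had taken the $\II$-$F_\kappa$ sets as the second level, as is done in \cite{HKSW}. Then the $\alpha$-th additive class would lie between $\Sig^0_\alpha(\bd_\kappa)$ and $\Sig^0_\alpha(\II)$. By Theorem \ref{thm:classical}, it would still contain a set that is neither in the dual class nor on any lower level.

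The analogue of Theorem \ref{thm:classical} for $\kappa=\omega$ is false, which explains why Proposition \ref{prop:omega} needed a different kind of construction.

\begin{proposition}\label{prop:selective}
Let $\kappa=\omega$, and suppose that $\II^*$ is a selective ultrafilter on $\omega$. Then every analytic subset $X$ of the Cantor space is in $\Del^0_2(\II)$.
\end{proposition}

\begin{proof}
By a theorem of Mathias \cite{Mat}, for each analytic subset of $[\omega]^\omega$ there is $A\in\II^*$ such that $[A]^\omega$ is contained in it or disjoint from it. So for each $x\in 2^\omega$, there is $A\in\II^*$ such that $O=\{x\sd z\mid z\in[A]^\omega\}$ is contained in $X$ or disjoint from $X$. Since every infinite set has an infinite subset in $\II$, the set $O$ is $\II$-open. Hence the neighbourhood $\{y\mid x\sd y\subseteq A\}$ of $x$ meets the $\II$-boundary $\partial X$ only in points $y=^*x$.

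Partition $2^\omega$ into sets $V_n$ for $n<\omega$, each of which meets each $=^*$-class once. Every point has a neighbourhood containing at most one element of $\partial X\cap V_n$, so all subsets of $\partial X\cap V_n$ are $\II$-closed. Thus both $X$ and its complement are unions of their $\II$-interior and of countably many $\II$-closed sets.
\end{proof}

Our diagonal sequences live on the second level, so they say nothing about classes such as the transfinite differences of open sets.

\begin{question}
Is there a diagonal sequence for the class of Edinburgh open sets?
\end{question}

\section{Connections with the higher Cantor space}\label{sec:transfer}

In this section, $\Omega=\kappa$ is uncountable and $\II$ is tall. Although the $\II$-topology then contains no copy of the higher Cantor space, we can reproduce the whole Borel hierarchy of that space inside it. The shift from $\alpha$ to $1+\alpha$ is the one known from Wadge's expansions of pointclasses \cite{Wad}.

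\begin{theorem}\label{thm:transfer}
There is a surjection $\Phi\colon 2^\kappa\to 2^\kappa$ with the following properties.
\begin{enumerate}
\item If $U\in\Sig^0_1(\bd_\kappa)$, then $\Phi^{-1}[U]\in\Sig^0_2(\II)$.
\item Given $E_i\in\Sig^0_2(\II)$ for $i<\kappa$, there is $\sigma\colon 2^\kappa\to 2^\kappa$ such that $\Phi\circ\sigma=\id$, and $\sigma^{-1}[E_i]\in\Sig^0_1(\bd_\kappa)$ for all $i<\kappa$.
\item For all $X,W\subseteq 2^\kappa$, we have $X\in W(\Sig^0_1(\bd_\kappa))\iff\Phi^{-1}[X]\in W(\Sig^0_2(\II))$.
\end{enumerate}
In particular, $X\in\Sig^0_\alpha(\bd_\kappa)\iff\Phi^{-1}[X]\in\Sig^0_{1+\alpha}(\II)$ for $1\le\alpha<\kappa^+$.
\end{theorem}

\begin{proof}
Take the register system from Proposition \ref{prop:split} or from Proposition \ref{prop:saturated}, whichever applies, and let
\[Z=\{x\subseteq\kappa\mid L_k(x)\text{ is bounded in }\kappa\text{ for all }k<\kappa\}\supseteq Y.\]

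\begin{claim*}
The set $Z$ is $\II$-closed.
\end{claim*}

\begin{proof}
Suppose that $L_k(x)$ is unbounded. We find an unbounded $R$ such that $R\subseteq L_k(z)$ for all $z$ in some neighbourhood of $x$. In the case of Proposition \ref{prop:split}, use tallness to pick an unbounded $R\subseteq x\cap S_k$ in $\II$, and consider the $z$ that agree with $x$ on $R$. In the other case, pick an unbounded $R\subseteq L_k(x)$ with $h[R]$ nonstationary. This is possible since $h[L_k(x)]$ is either bounded or has an unbounded nonstationary subset. If $C$ is a club disjoint from $h[R]$, then by Lemma \ref{lem:invariance}, $R\subseteq L_k(z)$ whenever $x\sd z\subseteq\widehat C$.
\end{proof}

Let $\Phi(x)=\{k<\kappa\mid x\in B_k\}$ for $x\in Z$, and let $\Phi(x)=\emptyset$ otherwise.

For (1), let $i,\gamma<\kappa$. The set $Z_{i,\gamma}=\{x\in Z\mid L_k(x)\subseteq\gamma\text{ for all }k<i\}$ is $\II$-closed by the claim and (R1). On this set, $\Phi(x)\restr i$ depends only on $x\cap\gamma$, by locality. Therefore
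\[F_{i,\gamma}=\{x\in Z_{i,\gamma}\mid[\Phi(x)\restr i]\subseteq U\}\]
is $\II$-closed. Now $\Phi^{-1}[U]$ is the union of the $F_{i,\gamma}$, together with the $\II$-open set $2^\kappa\setminus Z$ if $\emptyset\in U$.

For (2), write $E_i=\bigcup_{j<\kappa}Q_{\pi(i,j)}$ with each $Q_k$ locally closed, and take $\sigma$ from Lemma \ref{lem:main}(2). Its range is contained in $Z$, so $\Phi\circ\sigma=\id$, and in particular $\Phi$ is onto. Each $\sigma^{-1}[Q_k]$ is clopen in the bounded topology, so each $\sigma^{-1}[E_i]$ is open.

The forward implication in (3) follows from (1). Conversely, if $\Phi^{-1}[X]=W(\vec E)$ and $\sigma$ is as in (2), then
\[X=\sigma^{-1}[\Phi^{-1}[X]]=W(\langle\sigma^{-1}[E_i]\mid i<\kappa\rangle).\]
The final statement follows by Lemma \ref{lem:operations}.
\end{proof}

Moreno and Pitton \cite{MP} showed that if $\II$ contains an unbounded set, then the direct analogue of analyticity for the $\II$-topology is satisfied by all sets. A nontrivial hierarchy results if the quantified variables keep the bounded topology. For $n\ge 1$, let $\Sig^1_n(\II)$ be the class of all sets
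\[\{x\in 2^\kappa\mid\exists y_1\,\forall y_2\,\cdots\ (x,y_1,\dots,y_n)\in B\}\]
with $n$ alternating quantifiers, where $B$ is Borel in the product of $2^\kappa$ with the $\II$-topology and $(\kappa^\kappa)^n$ with the bounded topology. Let $\Pii^1_n(\II)$ be the dual class. Both contain all $\II$-Borel sets. If $\kappa^{<\kappa}=\kappa$, then $\Sig^1_n(\bd_\kappa)$ and $\Pii^1_n(\bd_\kappa)$ are the usual projective classes, which differ by the usual argument with universal sets.

\begin{corollary}\label{cor:projective}
Assume that $\kappa^{<\kappa}=\kappa$, and let $n\ge1$. Then $X\in\Sig^1_n(\bd_\kappa)$ if and only if $\Phi^{-1}[X]\in\Sig^1_n(\II)$. Hence $\Sig^1_n(\II)\ne\Pii^1_n(\II)$.
\end{corollary}

\begin{proof}
Since $(\kappa^\kappa)^n$ has a basis of size $\kappa$, each open set in either of the two products is a union of $\kappa$ many open rectangles. So by Theorem \ref{thm:transfer}(1), preimages of Borel sets under $\Phi\times\id$ are Borel, which gives the forward implication.

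Conversely, suppose that $B$ witnesses $\Phi^{-1}[X]\in\Sig^1_n(\II)$. Then $B$ is generated, by complements and $\kappa$-unions, from $\kappa$ many open rectangles $E_i\times N_i$. Take $\sigma$ as in Theorem \ref{thm:transfer}(2) for the sets $E_i$. Then $(\sigma\times\id)^{-1}[B]$ is Borel in the bounded topology, and witnesses that $X=\sigma^{-1}[\Phi^{-1}[X]]$ is in $\Sig^1_n(\bd_\kappa)$.
\end{proof}

\section{Nowhere dense sets that are not meager}\label{sec:meager}

In \cite[Section 9]{HKSW}, sets that are $\II$-meager, but not meager in the bounded topology, are obtained for tall ideals from assumptions on cardinal invariants. Here a set is \emph{meager} if it is a union of $\kappa$ many nowhere dense sets. We show that no such assumption is needed, using the device of coding the past into the future that also underlies Shelah's black boxes.

\begin{theorem}
Let $\Omega=\kappa$ be uncountable, and let $\II\ne\bd_\kappa$. Then there is a set $X$ that is closed and discrete, and hence nowhere dense, in the $\II$-topology, while in the bounded topology it is not meager and does not have the Baire property.
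\end{theorem}

\begin{proof}
Let $\langle a_\xi\mid\xi<\kappa\rangle$ be the increasing enumeration of an unbounded set $N\in\II$. We say that $x\in 2^\kappa$ \emph{repeats at $\delta$} if $x(a_{\delta+\xi})=x(\xi)$ for all $\xi<\delta$. Let $X$ be the set of all $x$ that repeat at every element of some club.

Two elements of $X$ repeat simultaneously at unboundedly many $\delta$, so they are equal if they agree on $N$. Thus, in the $\II$-topology, every point has a neighbourhood containing at most one element of $X$. So $X$ is closed and discrete, and it is nowhere dense because there are no isolated points.

We now work in the bounded topology. Let $s\in 2^{<\kappa}$, and let $U_i$ be open and dense for $i<\kappa$. We build a continuous, strictly increasing sequence of functions $s_i\colon\delta_i\to 2$, starting from $s_0=s$. Given $s_i$, first extend it so that it takes the value $s_i(\xi)$ at $a_{\delta_i+\xi}$ for each $\xi<\delta_i$. This is possible since $a_{\delta_i+\xi}\ge\delta_i$. Then extend it properly to some $s_{i+1}$ with $[s_{i+1}]\subseteq U_i$. The union of the $s_i$ repeats at each $\delta_i$, so it lies in $X\cap[s]\cap\bigcap_{i<\kappa}U_i$. Hence $X\cap[s]$ is not meager for any $s$.

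If $X$ had the Baire property, it would therefore be comeager. But flipping one coordinate outside of $N$ is a homeomorphism that maps $X$ into its complement, and so $X$ would also be meager, a contradiction.
\end{proof}

\end{document}
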